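\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\hf}{\frac12}
\newcommand{\ls}{\lesssim}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A weighted energy proof of the break-down criterion]
{A weighted energy proof of the break-down criterion for the water-wave equation}
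\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the break-down criterion of Wang and Zhang for gravity
water waves of infinite depth. A solution at the Sobolev level $s>1+\frac d2$ is
shown to continue past $t=T$ whenever the mean curvature $\kappa$ and the surface
velocity $(V,B)$ satisfy
\[
\sup_{0\le t<T}\|\kappa(t)\|_{L^p}+\int_0^T\|(\na V,\na B)(t)\|_{L^\infty}\,dt<+\infty
\]
for some $p>2d$. No Taylor sign condition is assumed. The proof applies many
ordinary derivatives to the Euler equation inside the fluid and uses a power of the
pressure as a weight. It needs no paradifferential reduction and no analysis of the
symbol of the Dirichlet-Neumann operator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}

Let $d\ge1$ and $g>0$. We consider an infinitely deep, incompressible and
irrotational fluid without surface tension. At time $t$ its domain and its free
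surface are
\[
\Om_t=\{(x,y)\in\R^d\times\R:\ y<\eta(t,x)\},\qquad \Sigma_t=\{y=\eta(t,x)\}.
\]
The operators $\na$ and $\Delta$ act on all space variables of a function, that is,
on $(x,y)$ in the fluid and on $x$ on the surface. With $D_t=\pa_t+v\cdot\na$, the
velocity $v$ and the pressure $P$ satisfy
\begin{equation}\label{euler}
D_tv=-\na(P+gy),\qquad v=\na\phi,\qquad \Delta\phi=0\qquad\text{in }\Om_t.
\end{equation}
Let $V$ and $B$ be the horizontal and vertical parts of $v|_{\Sigma_t}$. The boundary
conditions are
\begin{equation}\label{bc}
\pa_t\eta+V\cdot\na\eta=B,\qquad P|_{\Sigma_t}=0.
\end{equation}
In terms of $\psi=\phi|_{\Sigma_t}$ and the Dirichlet-Neumann operator
$G(\eta)\psi=B-V\cdot\na\eta$, the problem becomes
\begin{equation}\label{zak}
\pa_t\eta=G(\eta)\psi,\qquad
\pa_t\psi+g\eta+\tfrac12|\na\psi|^2-\tfrac12(1+|\na\eta|^2)B^2=0,
\end{equation}
where $B=(G(\eta)\psi+\na\eta\cdot\na\psi)/(1+|\na\eta|^2)$ and $V=\na\psi-B\na\eta$.

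We pass from \eqref{zak} to \eqref{euler} as in \cite{ABZ,ABZ2}. The potential $\phi$
is the harmonic extension of $\psi$ with square integrable gradient, and
$P+gy+\hf|v|^2$ is the same extension of $g\eta+\hf(|V|^2+B^2)$. For the solutions
considered below, \eqref{euler} then holds in the sense of distributions.

\subsection{Main result}

Local well-posedness for large data in Sobolev spaces is due to Wu \cite{Wu1,Wu2} in
infinite depth and to Lannes \cite{Lan} in finite depth. Alazard, Burq and Zuily
reached the level of Lipschitz velocities. For later progress based on dispersion,
see \cite{IPT} and its references. We set
\[
E_s(t)=\|(\eta,\psi)(t)\|_{H^{s+\hf}}+\|(V,B)(t)\|_{H^s}.
\]

\begin{theorem}[\cite{ABZ}]\label{thm:local}
Let $s>1+\frac d2$. For initial data with $E_s(0)<\infty$ there is $T>0$ such that
\eqref{zak} has a unique solution with $(\eta,\psi)\in C([0,T];H^{s+\hf})$ and
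$(V,B)\in C([0,T];H^s)$.
\end{theorem}

Craig and Wayne \cite{CW} asked for a geometric description of the way in which such
solutions break down. Wang and Zhang \cite{WZ} gave an answer in terms of the mean
curvature $\kappa=\na\cdot\big(\na\eta/\sqrt{1+|\na\eta|^2}\big)$. They proved that
$E_s$ stays bounded, and that the solution continues, if for some $p>2d$ and $c_0>0$
\begin{equation}\label{WZ}
\sup_t\|\kappa\|_{L^p\cap L^2}+\int_0^T\|(\na V,\na B)\|_{L^\infty}^6\,dt<\infty,
\qquad -\frac{\pa P}{\pa\mathbf n}\ge c_0\ \text{ on }\Sigma_t .
\end{equation}
Their proof is paradifferential, as are those of the later criteria of de Poyferr\'e
\cite{dP} and of Wang, Zhang, Zhao and Zheng \cite{WZZZ}. Other criteria are given in
\cite{HIT} for $d=1$, and in \cite{Gin} for bounded curvature. For bounded fluid
domains, Ifrim, Pineau, Tataru and Taylor \cite{IPTT} obtained a sharp criterion, in
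which the Lipschitz norm of $v$ and the $C^{3/2}$ norm of the surface need only be
integrable in time. They prove energy estimates at integer levels and reach
fractional $s$ through approximation by regular solutions.

The purpose of this paper is to prove the theorem of \cite{WZ}, for every $d\ge1$ and
every real $s>1+\frac d2$, from one elementary energy identity. The argument gives
the following stronger statement.

\begin{theorem}\label{thm:main}
Let $s>1+\frac d2$ and $T<\infty$. Let $(\eta,\psi)$ solve \eqref{zak} on $[0,T)$,
with the regularity of Theorem \ref{thm:local} on compact subintervals. Assume that
for some $p>2d$
\[
M(T)=\sup_{0\le t<T}\|\kappa(t)\|_{L^p}+\int_0^T\|(\na V,\na B)(t)\|_{L^\infty}\,dt<\infty .
\]
Then there is an increasing function $C=C(E_s(0),M(T),T)$ such that, for $0\le t<T$,
\[
E_s(t)\le C,\qquad -\frac{\pa P}{\pa\mathbf n}\ge C^{-1}\ \text{ on }\Sigma_t .
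\]
The solution extends beyond $t=T$ with the same regularity.
\end{theorem}

\begin{remark}
Since $a\le1+a^6$ for $a\ge0$, condition \eqref{WZ} implies the hypothesis of
Theorem \ref{thm:main}. Thus the theorem of \cite{WZ}, including its quantitative
bound, follows. In view of \cite{IPTT} and \cite{Wu1,Wu2}, the time exponent $1$ and
the absence of the sign condition are to be expected. Our main point is the proof.
\end{remark}

Let us describe the idea. Put $W=\na^\gamma v$ and $q=\na^\gamma P$, where
$|\gamma|=k+1$. Then
\[
D_tW+\na q=\cdots,\qquad D_tq+W\cdot\na P=\na^\gamma D_tP+\cdots,\qquad \dv W=0 .
\]
For any exponent $\beta$ it follows that
\[
D_t\big(P^\beta|W|^2+\beta P^{\beta-1}q^2\big)=-2\dv(P^\beta qW)+\cdots .
\]
The pressure is comparable to the distance to the surface. So for $\beta=2(k-s)+1$ the
integral of this density measures $v$ in $H^{s+\hf}(\Om_t)$ and $P$ in
$H^{s+1}(\Om_t)$. This has three consequences. The fractional index enters only
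through the weight. All computations take place where the solution is smooth in
space. Finally, $k$ is at our disposal, and when it is large every nonlinear term is
estimated by putting one factor in $L^2$ and the others in $L^\infty$. What remains is
one elliptic estimate, Proposition \ref{prop:ell}, which controls $D_tP$.

Several ingredients are borrowed. Christodoulou and Lindblad \cite{CL} pair interior
derivatives of $v$ with boundary derivatives of $P$, and they estimate $D_tP$ through
its Dirichlet problem. Our energy may be viewed as an average of theirs over the
regions $\{P>c\}$, with the tangential projections removed. It has the same form as
the linearized energy of Ifrim and Tataru \cite{IT} for a gas in physical vacuum.
Interior energies weighted by the pressure also occur in recent work of Wu
\cite{Wu3}, for a different purpose. The description of fractional norms by weighted
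derivatives is classical \cite{Usp,JK}, and the smoothing change of variables comes
from \cite{Lan,ABZ}. The use of $\|v\|_{C^{1/2+\e}}$ as a low control norm follows
\cite{IPTT}. Lemma \ref{lem:v} and the treatment of the curvature follow \cite{WZ},
and we include their proofs.

Besides Theorem \ref{thm:local} and the passage to \eqref{euler}, we quote only
textbook facts. They are Hardy's inequality, the maximum principle, bounds for the
Poisson kernel, local elliptic estimates, interpolation of weighted $L^2$ spaces, and
the product and composition rules in $H^\si(\R^d)$.

\section{Weighted calculus}

In Sections 2 and 3 the time is frozen. We fix $s>1+\frac d2$, $\al\in(\hf,1)$, a
function $\eta\in H^{s+\hf}\cap C^{1,\al}$, and an integer
\[
k\ge2(s+1)^2 .
\]
Implicit constants may depend on $d$, on the indices involved, and on a bound for
$\|\eta\|_{C^{1,\al}}$. They do not depend on $\|\eta\|_{H^{s+\hf}}$. We write
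$\|\cdot\|$ for the norm of $L^2(\Om)$.

\subsection{Weighted norms}

The depth $\de=\eta(x)-y$ is comparable to the distance to $\Sigma$. For
$f\in C^\infty(\Om)$ and $\si\ge0$, set
\[
\la=1+\de^{-1},\qquad \br f_j=\de^j|\na^jf|,\qquad \|f\|_\si=\|\la^\si\br f_k\| .
\]
Here $\br f_j$ is a function on $\Om$. The quantity $\|f\|_\si$ increases with $\si$
and plays the role of the $H^\si(\Om)$ norm. For $0\le r<1$ we write
\[
[f]_r\ls A\qquad\text{if}\quad |f|\ls A\ \text{ and }\ \br f_j\ls A\la^{-r}\ \text{ for each }j\ge1 .
\]
This implies $\|f\|_{C^r}\ls A$, where $C^0$ stands for the supremum norm. To see it,
integrate $\na f$ along a path that goes down, across and up. For harmonic $f$ the
converse holds, by the interior derivative estimates.

\begin{lemma}\label{lem:hardy}
{\rm(1)} Let $j\ge\si\ge0$. If $F\in L^2(\Om)$, or if $F\to0$ as $y\to-\infty$, then
\[
\|\la^\si\de^jF\|\le2\|\la^\si\de^{j+1}\na F\| .
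\]
{\rm(2)} For $j\ge1$ and $\si\ge0$,
\[
\|\la^\si\br{\na u}_j\|\ls\|\la^\si\br{\na u}_{j-1}\|+\|\la^\si\de\br{\Delta u}_{j-1}\| .
\]
\end{lemma}

\begin{proof}
(1) The weight $\omega=\la^\si\de^j=(1+\de)^\si\de^{j-\si}$ is nondecreasing in $\de$.
Hence $\omega|F|\le\int_\de^\infty\omega|\pa_yF|$ on almost every vertical line. Now
apply Hardy's inequality $\|\int_\de^\infty H\|_{L^2(\R_+)}\le2\|\de H\|_{L^2(\R_+)}$.

(2) On each ball of a Whitney covering, $\de$ and $\la$ are comparable to constants.
Apply the interior $H^2$ estimate to $\na^{j-1}u$ minus its mean on that ball, and sum.
\end{proof}

In particular, if $f\in L^2$ and $[f]_0\ls A$ for some $A$, then
\begin{equation}\label{down}
\|\la^\si\br f_j\|\ls\|f\|_\si\qquad\text{for }\si\le j\le k .
\end{equation}
If $v\in L^2$ is the gradient of a harmonic function, both parts of the lemma apply,
and
\begin{equation}\label{harm}
\|\la^\si\br v_j\|\approx\|v\|_\si\quad\text{for }\si\le\min(j,k),\qquad \|v\|_0\approx\|v\| .
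\end{equation}

\subsection{Remainder and trace estimates}

For $z>0$ let $h_\varphi(x,z)=e^{-z|D_x|}\varphi(x)$ be the Poisson extension of
$\varphi$. Put $h=h_\eta$ and $\pa=(\pa_x,\pa_z)$. The usual kernel bounds
\cite[Chapter V]{St} give
\begin{equation}\label{h-inf}
|\pa h|\ls1,\qquad z^j|\pa^{j+1}h|\ls\min(z^\al,z^{-1})\quad\text{for }j\ge1 .
\end{equation}
With $K=1+\sup|\pa_zh|$, the relation
\[
y=h(x,z)-Kz
\]
defines bi-Lipschitz coordinates $(x,z)\in\R^d\times(0,\infty)$ on $\Om$, and
$z\approx\de$. We regard $z$ and $h_\varphi$ as functions on $\Om$. From now on $\pa$
denotes derivatives in these coordinates, while $\na$ remains Cartesian. Each of
$\pa,\na$ is obtained from the other by a matrix depending smoothly on $\pa h$. By
Plancherel's theorem,
\begin{equation}\label{h-two}
\|\la^\si z^j\pa^{j+1}h_\varphi\|\ls\|\varphi\|_{H^{\si+\hf}}\qquad\text{for }0\le\si<j+\tfrac12 .
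\end{equation}

We denote by $R_j(f)$ any finite sum of terms
\begin{equation}\label{mono}
c(\pa h)\,\na^{i_0}f\;\pa^{i_1+1}h\cdots\pa^{i_l+1}h,\qquad i_0+i_1+\dots+i_l=j,
\end{equation}
where $c$ is smooth, $l\ge1$, $i_0\ge0$ and $i_1,\dots,i_l\ge1$. A derivative of an
$R_j(f)$ is an $R_{j+1}(f)$. By induction,
\begin{equation}\label{chain}
\pa^jf=c(\pa h)\na^jf+R_j(f),
\end{equation}
and all terms of this last remainder have $i_0\ge1$. It is therefore also an
$R_{j-1}(\na f)$.

\begin{lemma}\label{lem:rem}
Let $f\in L^2$ and $[f]_r\ls A$. Let $r\le\si\le s+\hf$ and $\si\le j\le k$. If $r>0$,
assume that $i_0\ge1$ in all terms of $R_j(f)$. Then
\[
\|\la^\si\de^jR_j(f)\|\ls\|f\|_{(\si-\hf)_+}+A\|\eta\|_{H^{\si-r+\hf}} .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hardy}(1) it suffices to treat $j=k$. For a term \eqref{mono} we must
bound the $L^2$ norm of
\[
\la^\si\br f_{i_0}\prod_{\nu=1}^lz^{i_\nu}|\pa^{i_\nu+1}h| .
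\]
Each factor of the product is $O(\la^{-1/2})$, by \eqref{h-inf}. There are three cases.

If $i_0\ge\si$, the expression is $O(\la^{\si-1/2}\br f_{i_0})$, and \eqref{down} applies.

If $i_\nu\ge\si$ for some $\nu\ge1$, it is
$O(A\la^{\si-r}z^{i_\nu}|\pa^{i_\nu+1}h|)$, and \eqref{h-two} applies.

Otherwise $(l+1)\si>k\ge(2\si+1)\si$, so $l>2\si$. The expression is then
$O(\br f_{i_0})$, whose norm is $O(\|f\|_0)$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $f\in L^2$ and $[f]_r\ls1$ with $0<r<1$. Then for $1\le\si\le s+\hf$,
\[
\|f|_\Sigma\|_{H^{\si-\hf}}\ls\|f\|_\si+\|\eta\|_{H^{\si-r+\hf}} .
\]
\end{lemma}

\begin{proof}
By \eqref{down}, $\|f|_\Sigma\|_{L^2}\ls\|f\|_{H^1(\Om)}\ls\|f\|_\si$. By \eqref{chain}
and Lemma \ref{lem:rem}, the right side of the claim controls $\|z^{k-\si}\pa^kf\|$.
Let $\hat f(\xi,z)$ be the Fourier transform in $x$. For $\tau>0$, Taylor's formula gives
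\[
\hat f(\xi,\tau)=\frac{(-1)^k}{(k-1)!}\int_0^\infty z^{k-1}\pa_z^k\big(e^{-z|\xi|}\hat f(\xi,z+\tau)\big)\,dz .
\]
Since $\int_0^\infty z^{2\si-2}e^{-2z|\xi|}dz=c|\xi|^{1-2\si}$, the Cauchy-Schwarz
inequality yields
\[
|\xi|^{2\si-1}|\hat f(\xi,\tau)|^2\ls\sum_{i=0}^k\int_0^\infty z^{2(k-\si)}|\xi|^{2(k-i)}|\pa_z^i\hat f(\xi,z)|^2\,dz .
\]
Integrate in $\xi$ and let $\tau\to0$.
\end{proof}

\section{Elliptic estimates in a domain of infinite depth}

Let $\dot H^1_0(\Om)$ be the completion of $C_c^\infty(\Om)$ in the norm $\|\na w\|$. It
consists of the functions with $\na w\in L^2$ and zero trace, and these satisfy Hardy's
inequality $\|w/\de\|\le2\|\na w\|$. For an open set $U\subset\Om$, let $w_U$ be the
orthogonal projection of $w$ onto $\dot H^1_0(U)$. Then $\Delta w_U=\Delta w$ in $U$,
and $w_U\to w$ as $U$ increases to $\Om$.

\subsection{Elliptic estimates in weighted spaces}

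\begin{proposition}\label{prop:ell}
Let $\na u\in L^2$, $u|_\Sigma=\varphi$ and $[\na u]_0\ls A$. Then for $0\le\si\le s$,
\begin{equation}\label{ell}
\|\na u\|_\si\ls\|\la^\si\de\br{\Delta u}_{k-1}\|+\|\varphi\|_{H^{\si+\hf}}+A\|\eta\|_{H^{\si+\hf}} .
\end{equation}
\end{proposition}

We first prove an estimate for two derivatives.

\begin{lemma}\label{lem:base}
Let $\na u\in L^2$ and $u|_\Sigma=\varphi$. Then for $0\le\theta\le1$,
\[
\|\na u\|+\|\la^\theta\de\na^2u\|\ls\|\la^\theta\de\Delta u\|+\|\varphi\|_{H^{\theta+\hf}} .
\]
\end{lemma}

\begin{proof}
The function $w=u-h_\varphi$ belongs to $\dot H^1_0$. Testing $\Delta u$ against $w$ and
using Hardy's inequality, we get
$\|\na u\|\ls\|\de\Delta u\|+\|\varphi\|_{H^{1/2}}$. With Lemma \ref{lem:hardy}(2), this
proves the case $\theta=0$.

For $\theta=1$ we have $\la\de=1+\de$, so it remains to bound $\|\na^2u\|$. By
\eqref{h-inf}, any function satisfies $|\na^2f|\ls|\pa^2f|+z^{\al-1}|\pa f|$. Since
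$1-\al<\hf$, \eqref{h-two} gives $\|\na^2h_\varphi\|\ls\|\varphi\|_{H^{3/2}}$. Thus we
need only show that $\|\na^2w\|\ls\|\Delta w\|+\|\na w\|$.

Let $U=\{z>\tau\}$ with $\tau>0$. In this half-space $w_U$ solves the uniformly elliptic
equation $\pa\cdot(\mathsf A(\pa h)\pa w_U)=(K-\pa_zh)\Delta w$, whose coefficients are
smooth with bounded derivatives. Take difference quotients in $x$, and recover
$\pa_z^2w_U$ from the equation. This shows that $\pa^2w_U\in L^2(U)$ and that, with norms
over $U$,
\[
\|\pa^2w_U\|\ls\|\Delta w\|+\|z^{\al-1}\pa w_U\| .
\]
The function $z^{2\al-2}$ is integrable near $0$, and $\sup|F|^2\le2\|F\|_{L^2}\|F'\|_{L^2}$
on a half-line. So the last term is $\ls\|\pa w_U\|+\|\pa w_U\|^{1/2}\|\pa^2w_U\|^{1/2}$,
uniformly in $\tau$. Absorbing $\|\pa^2w_U\|$ and letting $\tau\to0$ proves the case
$\theta=1$.

Finally, the complex interpolation space between $L^2(\omega_0)$ and $L^2(\omega_1)$ is
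$L^2(\omega_0^{1-\theta}\omega_1^\theta)$ \cite[Theorem 5.5.3]{BL}, and
$[H^{1/2},H^{3/2}]_\theta=H^{\theta+1/2}$. Apply this to the linear map
$(\Delta u,\varphi)\mapsto\na^2u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ell}]
Let $\cF$ be the right side of \eqref{ell}. It increases with $\si$. By Lemma
\ref{lem:hardy}(1),
\begin{equation}\label{source}
\|\la^\si\de\br{\Delta u}_{j-1}\|\ls\cF\qquad\text{for }\max(\si,1)\le j\le k .
\end{equation}
By Lemma \ref{lem:hardy}(2), it is then enough to bound $\|\la^\si\br{\na u}_j\|$ for
$j=\lceil\si\rceil$. For $\si=0$ this is Lemma \ref{lem:base}.

Let $\si>0$, and let $m$ be the integer with $m<\si\le m+1$. By induction on
$\lceil2\si\rceil$, we may assume that
\begin{equation}\label{ind}
\|\na u\|_m+\|\na u\|_{(\si-\hf)_+}\ls\cF .
\end{equation}
Lemma \ref{lem:rem} with $r=0$ then gives
\begin{equation}\label{rem}
\|\la^\si\de^{m+1}R_{m+1}(\na u)\|\ls\cF,\qquad \|R_j(\na u)\|\ls\cF\quad\text{for }1\le j\le m .
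\end{equation}
In particular $\pa^ju\in L^2$ for $1\le j\le m+1$, by \eqref{chain} and \eqref{down}.
Hence any horizontal derivative $u_\mu=\pa_{x_{\mu_1}}\cdots\pa_{x_{\mu_m}}u$ has
$\na u_\mu\in L^2$, and its trace is the same derivative of $\varphi$.

The field $\pa_{x_i}$ is $\mathbf t_i\cdot\na$, with $\mathbf t_i=e_i+(\pa_{x_i}h)e_{d+1}$.
Therefore
\begin{equation}\label{tang}
\na^2u_\mu=\na^{m+2}u\,(\cdot,\cdot,\mathbf t_{\mu_1},\dots,\mathbf t_{\mu_m})+R_{m+1}(\na u).
\end{equation}
Taking the trace gives $|\Delta u_\mu|\ls|\na^m\Delta u|+|R_{m+1}(\na u)|$. Put
$\omega=\la^{\si-m}\de$, so that $\omega\le\la^\si\de^{m+1}$. Lemma \ref{lem:base} with
$\theta=\si-m$, together with \eqref{source} and \eqref{rem}, shows that
$\|\omega\na^2u_\mu\|\ls\cF$.

Now write the symmetric tensor $\na^{m+2}u$ in an orthonormal frame made of $d$ vectors
in the span of the $\mathbf t_i$ and one normal vector. The components with at most two
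normal indices are given by \eqref{tang}. In any other component, a pair of normal
indices can be traded for tangential pairs, at the cost of a component of
$\na^m\Delta u$. Hence $\|\omega\na^{m+2}u\|\ls\cF$. This bounds
$\la^\si\br{\na u}_{m+1}$ in $L^2(\{\de\le1\})$. On $\{\de\ge1\}$ we have $\la\le2$, and
the bound follows from \eqref{ind}.
\end{proof}

\subsection{Pointwise elliptic estimates}

On a ball $\mathcal B$ with center $X$ and radius a small multiple of $\de(X)$, the
interior estimates for the Laplacian read
\begin{equation}\label{int}
\br u_{j+1}(X)\ls\sup_{\mathcal B}|u|+\sum_{i\le j}\sup_{\mathcal B}\de^2\br{\Delta u}_i .
\end{equation}

\begin{proposition}\label{prop:schauder}
Let $0<r\le\al$. Let $u$ be bounded, with $\na u\in L^2$ and $u|_\Sigma=\varphi$. If
$\de\br{\Delta u}_j\ls A\la^{-r}$ for all $j\ge0$, then
\[
[\na u]_r\ls A':=A+\|\varphi\|_{C^{1,r}}+\|u\|_{L^\infty} .
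\]
\end{proposition}

\begin{proof}
On $\{\de<3\}$ put $\Gamma(x,y)=\int_{\eta(x)-3}^y\Delta u(x,y')\,dy'$. Then
$|\Gamma|\ls A$ and $|\na\Gamma|\ls A\de^{r-1}$, so $\|\Gamma\|_{C^r}\ls A$. The function
$w=u-\varphi(x)$ vanishes on $\Sigma$ and solves $\Delta w=\dv H$ with
$H=(-\na\varphi,\Gamma)$. The local boundary Schauder estimate
\cite[Corollary 8.36]{GT} gives
\[
\|w\|_{C^{1,r}(\{\de\le2\})}\ls\|w\|_{L^\infty}+\|H\|_{C^r(\{\de<3\})}\ls A' .
\]
If $\de(X)\le1$, apply \eqref{int} to $u$ minus its first order Taylor polynomial at
$X$, which is $O(A'\de^{1+r})$ on $\mathcal B$. If $\de(X)\ge1$, apply it to $u$.
\end{proof}

The next lemma is a global form of Hopf's lemma. Set $\rho(z)=\min(z^{2\al-2},z^{-2})$.
This function is comparable to $\de^{-2}\la^{-2\al}$, and it is integrable on
$(0,\infty)$ because $\al>\hf$.

\begin{lemma}\label{lem:barrier}
Let $w\in\dot H^1_0(\Om)$ be smooth in $\Om$.

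{\rm(1)} If $|\Delta w|\le A\rho(z)$, then $|w|\ls A\de$.

{\rm(2)} If $z-w$ is superharmonic, then $z-w\gtrsim\de$.
\end{lemma}

\begin{proof}
We have $|\na z|\approx1$ and $|\Delta z|\ls|\pa^2h|\ls\rho(z)$. Define $b_\pm(z)$ by
$b_\pm(0)=0$ and $b_\pm'(z)=\exp(\pm C\int_z^\infty\rho)$. For $C$ large,
\[
\mp\Delta b_\pm=b_\pm'\big(C\rho|\na z|^2\mp\Delta z\big)\gtrsim\rho,\qquad b_\pm\approx\de,\qquad b_-\le z .
\]
If $b\ge0$ is smooth in $\Om$ and $\Delta w\ge\Delta b$, then $w\le b$. Indeed, the
maximum principle gives $w_U\le b$ for $U\Subset\Om$, and $w_U\to w$. For (1), compare
$\pm w$ with a multiple of $Ab_+$. For (2), compare $w$ with $z-b_-$.
\end{proof}

\section{The estimate of the pressure}

In Sections 4 and 5 we consider a solution on $[0,T)$ with the regularity required in
Theorem \ref{thm:main}. We put $L(t)=1+\|(\na V,\na B)(t)\|_{L^\infty}$ and assume that
\begin{equation}\label{H}
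\sup_{0\le t<T}\big(\|\eta\|_{C^{1,\al}}+\|\eta\|_{L^2}+\|v\|\big)+\int_0^TL\,dt\le M_0
\end{equation}
for some $\al\in(\hf,1)$. Implicit constants may now depend also on $g$, $M_0$ and
$E_s(0)$, but not on $t$.

\subsection{The estimates of the velocity}

\begin{lemma}\label{lem:v}
We have $\na v\in L^2$, $[\na v]_0\ls L$ and $|v|\ls L$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:base}, applied to $\phi$, gives $\|\na v\|\ls\|\psi\|_{H^{3/2}}$. So $v$ is
the finite energy harmonic extension of $(V,B)$, and it is bounded by the maximum
principle. Since $(V,B)\in C^{1,r}$ for some $r>0$, Proposition \ref{prop:schauder} shows
that $\na v$ is bounded and continuous up to $\Sigma_t$.

On $\Sigma_t$ the tangential derivatives of $v$ are $O(L)$. The matrix $\na v$ is
symmetric and has zero trace, so all its entries are $O(L)$ there. The maximum principle
holds for bounded harmonic functions in $\Om_t$, which lies in a half-space. Hence
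$[\na v]_0\ls L$. Finally $|v|\ls\|v\|+\|\na v\|_{L^\infty}\ls L$.
\end{proof}

By \eqref{euler}, $\pa_tv$ is the gradient of a bounded harmonic function. Thus $v$ and
its space derivatives are locally Lipschitz in $(t,x,y)$ inside the fluid. By \eqref{bc},
\[
D_t\de=\big(v-(V,B)\big)\cdot(\na\eta,-1)=O(L\de).
\]
So the flow of $v$ is a volume preserving bijection $X_t:\Om_0\to\Om_t$. By \eqref{H},
it satisfies $\de\circ X_t\approx\de$, and the Lipschitz constants of $X_t$ and
$X_t^{-1}$ are $O(1)$.

\subsection{The estimates of the pressure}

Let $\Pi=P+gy$. The definition of $P$, Lemma \ref{lem:v} and the maximum principle give
\begin{equation}\label{Pi}
\Delta\Pi=-|\na v|^2,\qquad \Pi|_{\Sigma_t}=g\eta,\qquad \na\Pi\in L^2,\qquad
|\Pi|\ls1+\|v\|_{L^\infty}^2 .
\end{equation}

\begin{proposition}\label{prop:P}
With $\e=2\al-1$, we have
\[
[v]_\al\ls1,\qquad [\na\Pi]_\al\ls L,\qquad [\na\Pi]_\e\ls1,\qquad P\approx\de .
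\]
\end{proposition}

\begin{proof}
Let $S=1+\|v\|_{C^\al}$, so that $[v]_\al\ls S\ls L$. By Leibniz's rule,
\[
\de\br{\Delta\Pi}_j\ls\min\big(LS\la^{-\al},\,S^2\la^{-\e}\big).
\]
Proposition \ref{prop:schauder} and \eqref{Pi} yield $[\na\Pi]_\al\ls LS$ and
$[\na\Pi]_\e\ls S^2$. On the other hand,
\[
v(t)\circ X_t=v(0)-\int_0^t\na\Pi(t')\circ X_{t'}\,dt' .
\]
Hence $S(t)\ls1+\int_0^tLS\,dt'$, and $S\ls1$ by Gronwall's lemma. This proves the first
three bounds, and also $P\ls\de$.

Since $y=h-Kz$, we can write $P=gK(z-w)$ with $w=(gh-\Pi)/(gK)\in\dot H^1_0$. As $P$ is
superharmonic, Lemma \ref{lem:barrier}(2) gives $P\gtrsim\de$.
\end{proof}

\begin{lemma}\label{lem:Q}
For almost every $t$, the function $Q=D_tP$ belongs to $\dot H^1_0(\Om_t)$ and satisfies
\begin{equation}\label{Q}
\Delta Q=4\,\na v:\na^2P+2\tr(\na v)^3,\qquad |Q|\ls L\de,\qquad [\na Q]_0\ls L .
\end{equation}
\end{lemma}

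\begin{proof}
Differentiating \eqref{euler} gives $D_t\na v=-\na^2P-(\na v)^2$. Hence
\begin{equation}\label{DtDP}
D_t\Delta P=-D_t|\na v|^2=2\,\na v:\na^2P+2\tr(\na v)^3 .
\end{equation}
Since $\Delta v=0$, we have $\Delta D_tP=D_t\Delta P+2\,\na v:\na^2P$. This proves the
equation in \eqref{Q} in the sense of distributions.

To see that $Q\in\dot H^1_0$, we work on a compact time interval, and for this paragraph
allow constants to depend on it. By Lemma \ref{lem:base}, the norms $\|\na v\|$,
$\|\na\Pi\|$ and $\|\de\na^2P\|$ are bounded. Let a bar denote composition with $X_t$,
and put $\mathsf A_t=(\na X_t^T\na X_t)^{-1}$. Then
\[
\int_{\Om_0}\mathsf A_t\na\bar\Pi\cdot\na w=\int_{\Om_0}\overline{|\na v|^2}\,w
\qquad\text{for all }w\in\dot H^1_0(\Om_0).
\]
The matrix $\mathsf A_t$ is uniformly elliptic and is Lipschitz in $t$ with values in
$L^\infty$. By \eqref{DtDP}, $\de\,\overline{|\na v|^2}$ is Lipschitz in $t$ with values in
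$L^2$, where $\de$ is the depth in $\Om_0$. Subtract the identities at times $t$ and
$t'$, and take
\[
w=\bar P(t')-\bar P(t)=\bar\Pi(t')-\bar\Pi(t)-g\int_t^{t'}\bar v_{d+1} .
\]
With Hardy's inequality this gives $\|\na w\|\le C|t'-t|$. So $\bar P(t)-\bar P(0)$ is a
Lipschitz curve in the Hilbert space $\dot H^1_0(\Om_0)$, and its derivative is $\bar Q$.

By the equation for $Q$, Lemma \ref{lem:v} and Proposition \ref{prop:P}, we have
$\br{\Delta Q}_j\ls L\de^{-2}\la^{-2\al}$ for all $j\ge0$. Lemma \ref{lem:barrier}(1)
gives $|Q|\ls L\de$, and then \eqref{int} gives $[\na Q]_0\ls L$.
\end{proof}

It follows that the space derivatives of $P$ are also locally Lipschitz in $(t,x,y)$
inside the fluid.

\section{Energy estimates}

With $\beta=2(k-s)+1$, we define
\begin{align*}
\cE(t)&=\sum_{|\gamma|=k+1}\int_{\Om_t}\Big(P^\beta|\na^\gamma v|^2+\beta P^{\beta-1}|\na^\gamma P|^2\Big),\\
\cN(t)&=1+\|v\|_{s+\hf}+\|\na\Pi\|_s+\|\eta\|_{H^{s+\hf}} .
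\end{align*}
The aim of this section is the following bound.

\begin{proposition}\label{prop:energy}
Under \eqref{H}, we have $\|\eta\|_{H^{s+\hf}}+\|(V,B)\|_{H^s}\ls1$ on $[0,T)$.
\end{proposition}

All nonlinear terms are covered by the next lemma.

\begin{lemma}\label{lem:prod}
For $i,j,l\ge1$ and $0\le\si\le s$,
\begin{align}
\|\la^\si\de^{-1}\br v_i\br v_j\|&\ls\|v\|_{\si+\hf}&&\text{if }i+j=k+1,\label{p1}\\
\|\la^{s+\hf}\de^{-1}\br v_i\br v_j\|&\ls L\cN&&\text{if }i+j=k+2,\label{p2}\\
\|\la^s\de^{-1}\br v_i\br{\na\Pi}_j\|&\ls L\cN&&\text{if }i+j=k+1,\label{p3}\\
\|\la^s\de^{-2}\br v_i\br v_j\br v_l\|&\ls L\cN&&\text{if }i+j+l=k+2.\label{p4}
\end{align}
\end{lemma}

\begin{proof}
The largest index is at least $k/3\ge s+\hf$. Estimate that factor in $L^2$, by
\eqref{down} or \eqref{harm}. For the other factors use the pointwise bounds
\[
\de^{-1}\br v_j\ls\min(L,\la^{1/2}),\qquad \de^{-1}\br{\na\Pi}_j\ls L\la^{1/2}\qquad(j\ge1),
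\]
which follow from Lemma \ref{lem:v} and Proposition \ref{prop:P}.
\end{proof}

Apply Proposition \ref{prop:ell} to $\Pi$, using \eqref{p1}, and to $Q$, using
\eqref{p3} and \eqref{p4}. We obtain
\begin{align}
\|\na\Pi\|_\si&\ls\|v\|_{\si+\hf}+\|\eta\|_{H^{\si+\hf}}\qquad(0\le\si\le s),\label{Pi-s}\\
\|\na Q\|_s&\ls L\cN .\label{Q-s}
\end{align}
Next we compare the energy with the original unknowns.

\begin{lemma}\label{lem:equiv}
We have $\ \|(V,B)\|_{H^s}\ls\cN\approx1+\cE^{1/2}\ls(1+E_s)^2$.
\end{lemma}

\begin{proof}
The first inequality is Lemma \ref{lem:trace} with $f=v$, $\si=s+\hf$ and $r=\hf$.

Treating $\{\de\le1\}$ and $\{\de\ge1\}$ separately in \eqref{harm}, and applying
Proposition \ref{prop:ell} to $v$, we get
\[
\|v\|_{s+\hf}\ls\|v\|+\|\na v\|_{s-\hf}\ls1+\|(V,B)\|_{H^s}+L\|\eta\|_{H^s} .
\]
Since $L\ls1+E_s$, this and \eqref{Pi-s} give $\cN\ls(1+E_s)^2$.

Because $P\approx\de$,
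\[
\cE^{1/2}\approx\|\de^{-s-\hf}\br v_{k+1}\|+\|\de^{-s}\br{\na\Pi}_k\|\ls\cN .
\]
Conversely, $\la^\si\approx1+\de^{-\si}$. So \eqref{harm} gives
$\|v\|_{s+\hf}\ls1+\cE^{1/2}$, and then \eqref{Pi-s} with $\si=0$ gives
\[
\|\na\Pi\|_s\ls\cE^{1/2}+\|\na\Pi\|_0\ls1+\cE^{1/2}+\|\eta\|_{H^\hf} .
\]
It remains to bound $\eta$. Let $a=-\pa_yP|_{\Sigma_t}$. By Proposition \ref{prop:P} we
have $a\approx1$, and $\na\Pi|_{\Sigma_t}=(a\na\eta,\,g-a)$. Thus
$\na\eta=\Theta(\na\Pi|_{\Sigma_t})$ for a smooth function $\Theta$ with $\Theta(0)=0$,
independent of $t$. Recall that
$\|\Theta(f)\|_{H^\si}\le C(\|f\|_{L^\infty})\|f\|_{H^\si}$ for $\si>0$
\cite[Theorem 2.87]{BCD}. With Lemma \ref{lem:trace} for $r=\e$, this yields
\[
\|\eta\|_{H^{s+\hf}}\ls1+\|\na\Pi\|_s+\|\eta\|_{H^{s+\hf-\e}}
\ls1+\cE^{1/2}+\|\eta\|_{H^{s+\hf-\e}} .
\]
We absorb the last term by interpolation between $L^2$ and $H^{s+\hf}$.
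\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Fix $|\gamma|=k+1$ and put $W=\na^\gamma v$, $q=\na^\gamma P$. Applying $\na^\gamma$ to
\eqref{euler} and to $D_tP=Q$, we find
\[
D_tW+\na q=f_1,\qquad D_tq+W\cdot\na P=f_2,\qquad \dv W=0,
\]
where, by Leibniz's rule, with sums over $i,j\ge1$,
\[
\de^{k+1}|f_1|\ls\de^{-1}\sum_{i+j=k+2}\br v_i\br v_j,\qquad
\de^k|f_2|\ls\br{\na Q}_k+\de^{-1}\sum_{i+j=k+1}\br v_i\br{\na\Pi}_j .
\]
So \eqref{p2}, \eqref{p3} and \eqref{Q-s} give
\begin{equation}\label{f}
\|\de^{\beta/2}f_1\|+\|\de^{(\beta-1)/2}f_2\|\ls L\cN .
\end{equation}
For any smooth function $F=F(P)$ we have the identity
\begin{equation}\label{key}
D_t\big(F|W|^2+F'q^2\big)+2\dv(FqW)=Q\big(F'|W|^2+F''q^2\big)+2F\,W\cdot f_1+2F'qf_2 .
\end{equation}
Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We take
\[
F(P)=P^\beta\chi(P/\tau)\big(1-\chi(\tau P)\big),\qquad 0<\tau<1 .
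\]
Then $|F^{(j)}(P)|\ls\de^{\beta-j}$ for $j\le2$, uniformly in $\tau$. By $|Q|\ls L\de$ and
\eqref{f}, the right side of \eqref{key} has $L^1(\Om_t)$ norm $O(L\cN^2)$.

The field $FqW$ is supported where $\de$ lies between two positive constants. There
$q,W$ and their gradients are square integrable, by Lemma \ref{lem:hardy}(2). So its
divergence has integral zero. We now integrate \eqref{key} over $\Om_t$ and in time,
using that $X_t$ preserves volume, and sum over $\gamma$. By Lemma \ref{lem:equiv},
$\cE$ is locally bounded on $[0,T)$, so we may let $\tau\to0$ by dominated convergence.
The result is
\[
\cE(t)\le\cE(0)+C\int_0^tL\,(1+\cE)\,dt' .
\]
Gronwall's lemma gives $\cE\ls1$, and Lemma \ref{lem:equiv} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to deduce \eqref{H} from the bound on $M(T)$. In this section constants depend
on $d,s,p,g$ and on upper bounds for $E_s(0)$, $M(T)$ and $T$.

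\subsection{The basic energy law}

On a compact subinterval of $[0,T)$, Sobolev embedding gives \eqref{H} with some $\al$
and $M_0$. So the flow is defined there and $\na\Pi\in L^2$, which justifies the classical
computation
\[
\frac d{dt}\,\hf\int_{\Om_t}|v|^2=-\int_{\Om_t}v\cdot\na\Pi
=-g\int_{\R^d}\eta\,G(\eta)\psi=-\frac d{dt}\,\frac g2\int_{\R^d}\eta^2 .
\]
Therefore
\begin{equation}\label{law}
\|v(t)\|+\|\eta(t)\|_{L^2}\ls1\qquad\text{for }0\le t<T .
\end{equation}

\subsection{H\"older estimate of the free surface}

Only the $L^p$ norms of $\kappa$ on balls of fixed radius will be used, so we may assume
$p<\infty$. Then $\al=1-\frac dp$ lies in $(\hf,1)$.

\begin{proposition}\label{prop:curv}
We have $\|\eta(t)\|_{C^{1,\al}}\ls1$ for $0\le t<T$.
\end{proposition}

\begin{proof}
Let $Y_t$ be the flow of $V$ on $\R^d$. The Lipschitz constants of $Y_t$ and $Y_t^{-1}$
are $O(1)$. By \eqref{bc},
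\[
\eta(t)\circ Y_t=\eta(0)+\int_0^tB(t')\circ Y_{t'}\,dt' .
\]
Hence $\|\na\eta\|_{L^\infty}\ls1$, and $\|\eta\|_{L^\infty}\ls1$ by \eqref{law}. It
follows that the matrix
\[
(a_{ij})=(1+|\na\eta|^2)^{-3/2}\big((1+|\na\eta|^2)I-\na\eta\otimes\na\eta\big)
\]
is uniformly elliptic. We have $\eta\in H^2$ and, with subscripts on $\eta$ denoting
derivatives,
\[
a_{ij}\eta_{ij}=\kappa,\qquad \pa_{x_i}(a_{ij}\pa_{x_j}\eta_l)=\pa_{x_l}\kappa .
\]
If $d=1$, the first equation bounds $\eta''$ in $L^p$ locally, and we are done. Let
$d\ge2$, and let $\mathcal B_r$ be concentric balls of radius $r$ with arbitrary center.
Since $p>d$, the De Giorgi-Nash estimate \cite[Theorem 8.24]{GT} for the second equation
gives
\[
\|\na\eta\|_{C^\nu(\mathcal B_2)}\ls\|\na\eta\|_{L^2(\mathcal B_3)}+\|\kappa\|_{L^p(\mathcal B_3)}\ls1
\]
for some fixed $\nu>0$. So the $a_{ij}$ are uniformly continuous. Interior $W^{2,p}$
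regularity \cite[Lemma 9.16 and Theorem 9.11]{GT} for the first equation gives
\[
\|\eta\|_{W^{2,p}(\mathcal B_1)}\ls\|\eta\|_{L^p(\mathcal B_2)}+\|\kappa\|_{L^p(\mathcal B_2)}\ls1 .
\]
Morrey's embedding finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{law} and Proposition \ref{prop:curv}, \eqref{H} holds with $M_0\ls1$.
Proposition \ref{prop:P} gives $P\gtrsim\de$, hence $-\pa P/\pa\mathbf n\gtrsim1$.
Proposition \ref{prop:energy} bounds $\eta$ in $H^{s+\hf}$ and $(V,B)$ in $H^s$. Since
$H^{s-\hf}$ is an algebra, $\na\psi=V+B\na\eta$ is bounded in $H^{s-\hf}$. Then
\eqref{zak} shows that $\pa_t(\eta,\psi)$ is bounded in $L^2$, so $\psi$ is too. Thus
$E_s\ls1$ on $[0,T)$.

Fix $s'\in(1+\frac d2,s)$. By interpolation, $(\eta,\psi)$ converges in $H^{s'+\hf}$ as
$t\to T$. The map $(\eta,\psi)\mapsto G(\eta)\psi$ is continuous from
$W^{1,\infty}\times H^{1/2}$ to $H^{-1/2}$, by its variational definition. So $(V,B)$
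converges in $H^{s'}$ to the surface velocity of the limit, and $E_s(T)<\infty$. The
system \eqref{zak} is invariant under $(t,\psi)\mapsto(-t,-\psi)$. We may therefore apply
Theorem \ref{thm:local} forward and backward from time $T$, and obtain a solution at
level $s$ on a neighborhood of $T$. By uniqueness at level $s'$, it agrees with the given
solution for $t<T$. This is the required extension. \qed

\end{document}
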